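\documentclass{amsart}
\usepackage{amssymb, mathrsfs}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\hb}{\overline{\mathfrak{h}}}
\newcommand{\tb}{\overline{\mathfrak{t}}}
\newcommand{\Lich}{\mathcal{D}^*\mathcal{D}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}

\title{Extremal metrics on blowups along semistable submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study extremal metrics on the blowup of an extremal K\"ahler manifold along a submanifold, in classes making the exceptional divisor small. We prove the existence theorem of Seyyedali-Sz\'ekelyhidi in the remaining case of codimension two. In every codimension we then give a necessary and sufficient condition, for all submanifolds that degenerate to a smooth relatively balanced one. An example shows that this criterion does not extend to singular degenerations.
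\end{abstract}
\maketitle

\section{Introduction}
A K\"ahler metric is extremal, in the sense of Calabi~\cite{Cal}, when the gradient of its scalar curvature is holomorphic. The Yau-Tian-Donaldson conjecture seeks to describe the classes containing such a metric in terms of stability. For constant scalar curvature metrics on polarized manifolds, existence is now known to be equivalent to strengthened forms of K-stability~\cite{BJ, DZ, Tru}, while a counterexample to the original formulation has been announced~\cite{Liu}. These conditions are hard to check, and one would like to know when they reduce to a finite dimensional problem.

Blowups are a natural place to look. Let $(M,\omega)$ be a compact extremal K\"ahler manifold of dimension $n$, and let $S\subset M$ be a compact complex submanifold of pure codimension $k\geq2$, not necessarily connected. We consider the classes
\[ \alpha_\epsilon=[\omega]-\epsilon^2[E] \]
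on $\Bl_SM$ for small $\epsilon$, where $[E]=2\pi c_1(\mathcal{O}(E))$. For blowups in points, sufficient conditions for existence were found by Arezzo-Pacard~\cite{AP06,AP09}, Arezzo-Pacard-Singer~\cite{APS} and Sz\'ekelyhidi~\cite{Sz12}. For a single point, Sz\'ekelyhidi~\cite{Sz15} and Dervan-Sektnan~\cite{DS} obtained a necessary and sufficient condition. Less is known when $\dim S>0$. Hashimoto~\cite{Ha} treated lines in projective space. Seyyedali-Sz\'ekelyhidi~\cite{SS} gave a sufficient condition for $k>2$, and expected it to work for $k=2$. Boucksom-Jonsson-Trusiani~\cite{BJT} allow $k=2$, but need $S$ to be preserved by a maximal torus of automorphisms of $M$. In the other direction, Stoppa~\cite{Sto} and Della Vedova~\cite{DV} showed in the polarized case that Chow instability of $S$ is an obstruction.

Our results use the following notation. Let $\mathbf{s}=\scal(\omega)$, and let $G$ be the connected group of Hamiltonian isometries of $\omega$. We identify $\mathfrak{g}$ with the space of Hamiltonian functions of mean zero, with the $L^2$-product. A bar over a subalgebra means that the constants are included. Let $\mathscr{S}$ be the space of complex submanifolds of codimension $k$, an open subset of the Douady space. The moment map $\mu_{\mathscr{S}}:\mathscr{S}\to\mathfrak{g}$ is given by
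\[ \langle\mu_{\mathscr{S}}(S),h\rangle=\int_S h\,\omega^{n-k}. \]
We first remove the restriction on the codimension from \cite[Theorem 1]{SS}.

\begin{thm}\label{thm:exist}
Let $k\geq2$, and suppose that the gradients of $\mathbf{s}$ and of $\mu_{\mathscr{S}}(S)$ are tangent to $S$. Then $\Bl_SM$ has an extremal metric in $\alpha_\epsilon$ for all sufficiently small $\epsilon>0$.
\end{thm}

We call such submanifolds relatively balanced. In the language of geometric invariant theory they represent the relatively polystable orbits. Our main result covers semistable orbits as well. For a torus $T\subset G$, let $H$ be its centralizer in $G$, with complexification $H^c$, and let $\mathscr{S}^T$ be the set of $T$-invariant submanifolds.

\begin{thm}\label{thm:main}
Let $k\geq2$ and $S_0\in\mathscr{S}^T$, and suppose that $\mathbf{s},\mu_{\mathscr{S}}(S_0)\in\tb$. There are a neighborhood $\mathcal{U}\subset\mathscr{S}^T$ of $S_0$ and $\epsilon_0>0$ with the following property. Let $S\in H^c\cdot\mathcal{U}$, and assume that $T$ is a maximal torus in the reduced automorphism group of $\Bl_SM$. Then for $0<\epsilon<\epsilon_0$ the following are equivalent.
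\begin{enumerate}
\item $\Bl_SM$ has an extremal metric in $\alpha_\epsilon$.
\item $(\Bl_SM,\alpha_\epsilon)$ is relatively K-polystable.
\item Let $\lambda:\C^*\to H^c$ be any one-parameter subgroup not contained in $T^c$, such that $S_\lambda=\lim_{t\to0}\lambda(t)S$ exists in $\mathscr{S}$ and $\alpha_\epsilon$ is K\"ahler on $\Bl_{S_\lambda}M$. Then $\lambda$ has positive relative Futaki invariant on $(\Bl_{S_\lambda}M,\alpha_\epsilon)$.
\end{enumerate}
These conditions hold either for all $\epsilon\in(0,\epsilon_0)$ or for none.
\end{thm}

The stability notions are recalled in Section~\ref{sec:gluing}. The theorem applies in particular whenever $S_0$ lies in the closure of the orbit $H^c\cdot S$. Its proof reduces (3) to finitely many inequalities between intersection numbers on $\Bl_{S_0}M$. For a point, the equivalence is the result of \cite{Sz15,DS}.

It is natural to hope for such a criterion for every $S$, allowing singular limits. Each one-parameter subgroup $\lambda$ induces a test configuration for $\Bl_SM$, the blowup of $M\times\C$ along the closure of $\bigcup_t\lambda(t)S\times\{t\}$. For a point these test configurations suffice, by \cite{DS}. We show that in general they do not.

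\begin{thm}\label{thm:counter}
There are a polarized threefold $M$ of constant scalar curvature and a smooth curve $S\subset M$, with two components, such that the following hold.
\begin{enumerate}
\item For all small rational $\epsilon^2$, every non-trivial one-parameter subgroup of $\mathrm{Aut}(M)$ induces a test configuration for $(\Bl_SM,\alpha_\epsilon)$ with positive Donaldson-Futaki invariant.
\item For all small $\epsilon$, the class $\alpha_\epsilon$ contains no extremal metric.
\end{enumerate}
\end{thm}

This blowup is K-unstable. We do not know whether K-polystability with respect to all test configurations is sufficient when the balanced limit of $S$ is singular.

Theorem~\ref{thm:exist} already gives simple examples that are out of reach of \cite{SS,BJT}.

\begin{cor}
Let $S\subset\PP^n$ have codimension at least two, and be preserved by a subgroup of $U(n+1)$ acting irreducibly on $\C^{n+1}$. Then $\Bl_S\PP^n$ has an extremal metric in $\alpha_\epsilon$ for small $\epsilon$.
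\end{cor}
\begin{proof}
By equivariance $\mu_{\mathscr{S}}(S)$ is a trace-free matrix commuting with the subgroup. It vanishes by Schur's lemma, so Theorem~\ref{thm:exist} applies.
\end{proof}

This covers the twisted cubic and the elliptic normal quartics in $\PP^3$, and the Segre threefold in $\PP^5$. Each has codimension two, and none is preserved by a maximal torus.

The analysis follows the scheme of \cite{SS}, with two changes. First, we estimate the derivative of the unknown potential rather than the potential itself, which makes a weight in $(0,1)$ available when $k=2$. Such weights were used for points on surfaces in \cite{AP06}. Miao-Yang~\cite{MY} have recently glued in codimension two in a different way, to approximate the scalar curvature of $M$. Second, we arrange that the obstruction to gluing is the derivative of the Mabuchi energy. Relating the obstruction to Futaki invariants is an idea from \cite{Sz15,DS}. Here we find a zero of the obstruction by minimizing, so only its leading term is needed. The resulting condition is stability in the sense of King~\cite{King}, much as in the work of Sz\'ekelyhidi~\cite{Sz10} and Sektnan-Tipler~\cite{ST} on deformations of constant scalar curvature metrics.

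In Section~\ref{sec:gluing} we construct an approximate solution, state the gluing result, and deduce Theorems~\ref{thm:exist} and~\ref{thm:main} from it. Section~\ref{sec:linear} treats the linearized operator, and Section~\ref{sec:nonlinear} proves the gluing result. Section~\ref{sec:examples} contains a semistable example to which Theorem~\ref{thm:main} applies, and the proof of Theorem~\ref{thm:counter}.

\section{The gluing problem}\label{sec:gluing}
Fix a torus $T\subset G$ with $\mathbf{s}\in\tb$. For $h\in\overline{\mathfrak{g}}$ let $V_h=\mathrm{Re}(g^{j\bar l}h_{\bar l}\partial_j)$. Then $JV_h$ is a Killing field and $\mathcal{L}_{V_h}\omega=\ddb h$. We write $e^{th}\in G^c$ for the flow of $V_h$. The real $T$-invariant functions in the kernel of $\mathcal{D}=\bar\partial\nabla^{1,0}$ are exactly the elements of $\hb$.

Let $Z\in\mathscr{S}^T$. On $M\setminus Z$, a $T$-invariant metric in $\alpha_\epsilon$ on $\Bl_ZM$ has the form $\Omega=\omega+\ddb\phi$, where $\phi$ has logarithmic poles along $Z$. Suppose that $h\in\hb$, that $V_h$ is tangent to $Z$, and that $JV_h$ preserves $\phi$. Then $h_\phi=h+V_h\phi$ is smooth on $\Bl_ZM$, and is a Hamiltonian with respect to $\Omega$. The relative Futaki invariant is
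\[ \Fut_\epsilon(Z,h)=-\int h_\phi\big(\scal(\Omega)-\theta_\phi\big)\,\Omega^n, \]
where $\theta\in\tb$ is determined by requiring that $\Fut_\epsilon(Z,\cdot)$ vanish on $\tb$. Neither depends on $\Omega$, see \cite{FM}. In Theorem~\ref{thm:main}(3) we can conjugate $\lambda$, moving $S$ accordingly, so that $\lambda(e^{-t})=e^{tv}$ with $v\in\mathfrak{h}$. The invariant meant there is $\Fut_\epsilon(S_\lambda,v)$.

\begin{lem}\label{lem:futaki}
The invariant $\Fut_\epsilon(S_0,h)$ is a rational function of $\epsilon^2$. If $Z\in\mathscr{S}^T$ is close to $S_0$, then $Z$ and $S_0$ have the same $\theta$, and $\Fut_\epsilon(Z,h)=\Fut_\epsilon(S_0,h)$ whenever $V_h$ is tangent to both.
\end{lem}
\begin{proof}
Let $T'$ be the torus generated by $T$ and $JV_h$. The integrals $\int h_\phi^p\,\Omega^n$ and $\int h_\phi\scal(\Omega)\,\Omega^n$ are $T'$-equivariant intersection numbers of the classes $[\omega+h]-\epsilon^2[E]$ and $c_1(M)-(k-1)c_1(\mathcal{O}(E))$. Powers of $E$ push forward to Segre classes of the normal bundle. So these integrals are polynomials in $\epsilon^2$, depending only on the equivariant isotopy class of $Z$ and on its equivariant complex normal bundle. If $Z$ is $C^1$-close to $S_0$, it is the graph of an invariant normal field, and these data agree with those of $S_0$.
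\end{proof}

We call $(\Bl_SM,\alpha_\epsilon)$ relatively K-polystable if every smooth $T$-equivariant K\"ahler test configuration with reduced central fiber has non-negative relative Donaldson-Futaki invariant, with equality only for products. When $T$ is maximal, Apostolov-Jubert-Lahdili~\cite[Corollary 1]{AJL} show that this follows from the existence of an extremal metric. For a test configuration with smooth central fiber, the invariant is a positive multiple of the relative Futaki invariant of that fiber~\cite{Lah}.

\subsection{An approximate solution}
Fix a compact $H$-invariant set $\mathcal{K}\subset\mathscr{S}^T$. All estimates will be uniform in $Z\in\mathcal{K}$. Around $p\in Z$ we use holomorphic coordinates $(z,w)\in\C^k\times\C^{n-k}$, with uniform bounds, in which $Z=\{z=0\}$ and $\omega$ equals $\omega_E=\ddb(|z|^2+|w|^2)$ at $p$. Let $d$ be the distance to $Z$, scaled so that $d=|z|$ for $\omega_E$, and put $q=d^2$. We need the following form of \cite[Lemma 5]{SS}.

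\begin{lem}\label{lem:dist}
The function $\rho=\log(q/|z|^2)$ extends smoothly to the blowup of the chart, with uniform bounds, and vanishes over $p$.
\end{lem}
\begin{proof}
Expand $q$ in powers of $z,\bar z$, with coefficients smooth in $w$. The quadratic part is the Hermitian metric of the normal bundle, which is $|z|^2$ at $w=0$. Suppose that $q_m$ is the lowest non-zero term involving no $\bar z$, of degree $m\geq3$. In the eikonal equation $g^{j\bar l}q_jq_{\bar l}=q$, compare the terms of degree $m$ in $z$ and degree zero in $\bar z$. This gives $\sum z_i\partial_{z_i}q_m=q_m$, that is $mq_m=q_m$, a contradiction.

As $q$ is real, every monomial in the expansion is therefore divisible by some $z_i\bar z_j$, and $z_i\bar z_j/|z|^2$ is smooth on the blowup. The Taylor remainder of order $N$, divided by $|z|^2$, is of class $C^{N-3}$, and $N$ is arbitrary.
\end{proof}

The Burns-Simanca metric \cite{Sim}, \cite[Section 8.1]{Book} is a scalar flat metric $\ddb(|z|^2+\psi(|z|^2))$ on $\Bl_0\C^k$. The function $s\psi'(s)$ is smooth on $[0,\infty)$. We scale the metric so that this function equals $1$ at $s=0$, and then
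\[ s\psi'(s)=s^{2-k}+O(s^{1-k})\quad\text{as }s\to\infty, \]
with corresponding bounds on derivatives. For $k>2$ we take $\psi(\infty)=0$ and set $\psi_\epsilon(s)=\epsilon^2\psi(s/\epsilon^2)$. For $k=2$ we have $\psi=\log s$, and set $\psi_\epsilon=\epsilon^2\log s$. Then $\epsilon^{2-2k}\psi_\epsilon$ converges to a function $\Psi$ with $\Psi'(s)=s^{1-k}$. For $\sigma>0$ let $Y_\sigma$ be $\Bl_0\C^k\times\C^{n-k}$ with the scalar flat metric
\[ \eta_\sigma=\omega_E+\ddb\psi_\sigma(|z|^2), \]
and let $Y_0$ be $(\C^k\setminus\{0\})\times\C^{n-k}$ with the metric $\omega_E$.

Choose a small $d_0>0$, independent of $\epsilon$, and a cutoff function $\gamma(d)$ equal to $1$ for $d\leq2d_0$ and to $0$ for $d\geq3d_0$. Define
\[ A=\gamma\,\psi_\epsilon(q)-h_0,\qquad \omega_\epsilon=\omega+\ddb A, \]
where $h_0\in\hb$ is chosen to make $A$ orthogonal to $\hb$ in $L^2(M,\omega^n)$. Both $\Vert A\Vert_{L^1}$ and $|h_0|$ are at most $C\epsilon^{2k-2}$. Put $\tau=(\epsilon^2+d^2)^{1/2}$. For a tensor $\Theta$ on $\Bl_ZM$, writing $\Theta=O(\varrho)$ will mean that $|\nabla^l\Theta|\leq C_l\,\varrho\,\tau^{-l}$ for all $l$, with respect to $\omega_\epsilon$.

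\begin{prop}\label{prop:approx}
For small $\epsilon$ the form $\omega_\epsilon$ is a K\"ahler metric in $\alpha_\epsilon$ on $\Bl_ZM$, and the following hold.
\begin{itemize}
\item[(a)] The metric $\tau(x)^{-2}\omega_\epsilon$ has uniformly bounded geometry on a ball $B_x$ of fixed radius about $x$. If $\tau(x)\to0$ and $\epsilon/\tau(x)\to\sigma$, it converges smoothly on compact sets to $Y_\sigma$.
\item[(b)] We have $\omega^n/\omega_\epsilon^n=O(1)$. For $h\in\tb$ we have $V_h=O(|h|)$ and $V_hA=O(\epsilon^{2k-2}\tau^{4-2k}|h|)$.
\item[(c)] We have $\scal(\omega_\epsilon)-\mathbf{s}_A=O(\epsilon^{2k-2}\tau^{1-2k})$ and $|\theta-\mathbf{s}|\leq C\epsilon^{2k-2}$.
\end{itemize}
\end{prop}
\begin{proof}
Where $d\geq d_0$, all derivatives of $A$ are bounded by multiples of $\epsilon^{2k-2}$, and the pointwise claims are clear. Let $d(x)\leq d_0$. Center the coordinates at the nearest point of $Z$ and dilate them by $\tau^{-1}$, where now $\tau=\tau(x)$. Put $\sigma=\epsilon/\tau$. Then $x$ lies in a bounded part of $Y_\sigma$, and either $\sigma$ is bounded below or $x$ stays away from $z=0$. Near $x$ we have
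\[ \tau^{-2}\omega=\omega_E+\beta_1,\qquad\tau^{-2}\omega_\epsilon=\eta_\sigma+\beta_1+\beta_2, \]
where $\beta_1$ is of order $\tau$ in every $C^l$. So is $\rho$, by Lemma~\ref{lem:dist}. Apart from a smaller term coming from $h_0$, the form $\beta_2$ is $\ddb$ of
\[ \psi_\sigma(|z|^2e^\rho)-\psi_\sigma(|z|^2)=\rho\int_0^1 s\psi_\sigma'(s)\big|_{s=|z|^2e^{t\rho}}\,dt. \]
It is therefore smooth on the blowup, and of order $\tau\sigma^{2k-2}$. For small $d_0$ this gives positivity, (a), and the first claim in (b). The pole of $A$ determines the class.

The $z$-components of $V_h$ vanish along $Z$. Hence $V_h$ lifts to the blowup, $\tau V_h$ is bounded in the dilated charts, and $V_h\log q$ is smooth and bounded. Now (b) follows from $V_h\psi_\epsilon(q)=q\psi_\epsilon'(q)V_h\log q$.

We claim that $\tau^2(\scal(\omega_\epsilon)-\mathbf{s})$ is of order $\tau\sigma^{2k-2}$. If $\sigma\geq1/2$ this holds because $\eta_\sigma$ is scalar flat. If $\sigma\leq1/2$, then $a=\eta_\sigma-\omega_E$ is of order $\sigma^{2k-2}$, and the second difference
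\[ \scal(\omega_E+a+\beta_1)-\scal(\omega_E+\beta_1)-\scal(\omega_E+a)+\scal(\omega_E) \]
is bounded by the product of the sizes of $a$ and $\beta_1$. Its last two terms vanish, and adding $\beta_2$ changes the first by order $\tau\sigma^{2k-2}$. This proves the claim, and with (b) the first part of (c).

Finally put $h=\theta-\mathbf{s}$. The definition of $\theta$ gives
\[ \int h_A^2\,\omega_\epsilon^n=\int h_A(\scal(\omega_\epsilon)-\mathbf{s}_A)\,\omega_\epsilon^n. \]
By (b) the left side is at least $c|h|^2$. The right side is at most $C\epsilon^{2k-2}|h|$, since $\int\tau^{1-2k}\omega_\epsilon^n\leq C$.
\end{proof}

\subsection{The gluing result}
For $Z\in\mathscr{S}^T$ let $\nu(Z)\in\mathfrak{h}$ be the component of $\mu_{\mathscr{S}}(Z)$ orthogonal to $\mathfrak{t}$. The following is proved in Section~\ref{sec:nonlinear}.

\begin{prop}\label{prop:gluing}
For small $\epsilon$ and each $Z\in\mathcal{K}$ there are a $T$-invariant metric $\Omega_Z=\omega+\ddb\phi_Z$ in $\alpha_\epsilon$ on $\Bl_ZM$, and $f_Z\in\hb$, such that
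\begin{equation}\label{eq:main}
\big(\scal(\Omega_Z)-\theta_{\phi_Z}\big)\Omega_Z^n=f_Z\,\omega^n,\qquad\int_M\phi_Zh\,\omega^n=0\ \text{ for all }h\in\hb.
\end{equation}
They have the following properties.
\begin{itemize}
\item[(a)] The map $Z\mapsto(\phi_Z,f_Z)\in L^1(M)\times\hb$ is continuous and $H$-equivariant. If $Z$ is in the interior of $\mathcal{K}$, then $g^*\phi_{gZ}-\phi_Z$ is a smooth function on $\Bl_ZM$, depending smoothly on $g\in H^c$ near the identity.
\item[(b)] We have $\Vert\phi_Z\Vert_{L^1}\leq C\epsilon^{2k-2}$. There is a constant $c_{n,k}>0$ such that, uniformly in $Z$ as $\epsilon\to0$,
\[ f_Z=-c_{n,k}\,\epsilon^{2k-2}\big(\nu(Z)+o(1)\big). \]
\end{itemize}
\end{prop}

The reason for using the fixed measure $\omega^n$ in both parts of \eqref{eq:main} is the next lemma. For $h\in\hb$ define
\[ P_Z(h)=-\int_Mhf_Z\,\omega^n+\int_M\phi_Z\,\mathcal{L}_{V_h}(f_Z\,\omega^n). \]
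This is continuous in $Z$, and Proposition~\ref{prop:gluing}(b) gives
\begin{equation}\label{eq:P}
P_Z(h)=c_{n,k}\,\epsilon^{2k-2}\big(\langle\nu(Z),h\rangle+o(1)|h|\big).
\end{equation}
Fix $S\in\mathscr{S}^T$. The modified Mabuchi energy $\mathcal{M}$ is the functional on $T$-invariant metrics in $\alpha_\epsilon$ on $\Bl_SM$ with variation $-\int\dot\phi\,(\scal(\Omega)-\theta_\phi)\Omega^n$. For $g\in H^c$ with $gS$ in the interior of $\mathcal{K}$, put
\[ F(g)=\mathcal{M}(g^*\Omega_{gS}). \]

\begin{lem}\label{lem:F}
For small $\epsilon$ the following hold.
\begin{itemize}
\item[(a)] If $V_h$ is tangent to $Z$, then $P_Z(h)=\Fut_\epsilon(Z,h)$.
\item[(b)] If $P_Z$ vanishes on $\mathfrak{h}$, then $\Omega_Z$ is extremal.
\item[(c)] The derivative of $F$ in the direction $\dot gg^{-1}=V_h+JV_{h'}$ is $P_{gS}(h)$. In particular $F$ is invariant under $H$ on the left, and under $T^c$.
\end{itemize}
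\end{lem}
\begin{proof}
In (a), $\phi_Z$ is preserved by $JV_h$ by equivariance. Integration by parts gives $P_Z(h)=-\int h_{\phi_Z}f_Z\,\omega^n$, and we apply \eqref{eq:main}.

In (b), $P_Z$ also vanishes on constants, by (a). So
\[ 0=-P_Z(f_Z)\geq(1-C\epsilon^{2k-2})|f_Z|^2, \]
and $f_Z=0$.

For (c), the invariance under $H$ follows from equivariance. It remains to differentiate along $g_t=e^{th}$, and we may assume that $g=1$ and $S=Z$. Write $\phi_t=\phi_{g_tZ}$ and $f=f_Z$. The metric $g_t^*\Omega_{g_tZ}$ has potential $\int_0^tg_s^*h\,ds+g_t^*\phi_t$. By \eqref{eq:main} the derivative of $F$ is
\[ -\int_Mhf\,\omega^n-\frac{d}{dt}\Big|_{t=0}\int_M(g_t^*\phi_t)f\,\omega^n. \]
Since $\phi_t$ is orthogonal to $f$, the last integral equals
\[ \int_M\phi_t\,\big[(g_t^{-1})^*(f\omega^n)-f\omega^n\big]. \]
Divide by $t$, and use that $\phi_t\to\phi_0$ in $L^1$.
\end{proof}

\subsection{The finite dimensional problem}
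Let $S_0\in\mathscr{S}^T$ satisfy $\nu(S_0)=0$, and choose $\mathcal{K}$ to be a neighborhood of $S_0$. Let $H_0$ be the identity component of the stabilizer of $S_0$ in $H$, and let $\mathfrak{m}$ be the orthogonal complement of $\mathfrak{h}_0$ in $\mathfrak{h}$. Write $V_h^N$ for the normal component of $V_h$ along a submanifold. If $Z_t\in\mathscr{S}^T$ moves with normal velocity $\dot Z_t$, then
\begin{equation}\label{eq:var}
\frac{d}{dt}\langle\nu(Z_t),h\rangle=\langle V_h^N,\dot Z_t\rangle_{Z_t}.
\end{equation}
Here the right side is the real $L^2$-product on $Z_t$, scaled by a fixed positive constant.

The Douady space~\cite{Dou} has Zariski tangent space $H^0(S_0,N)$ at $S_0$, where $N$ is the normal bundle. Embed a neighborhood of $S_0$ in this tangent space, and average the embedding over $H_0$. This identifies a neighborhood of $S_0$ in $\mathscr{S}^T$, equivariantly for $H_0$, with a closed analytic subset $\mathscr{D}$ of a ball in $Q=H^0(S_0,N)^T$. We write $S_\xi$ for the submanifold given by $\xi\in\mathscr{D}$, and use two properties of this chart.

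First, $S_\xi$ is locally the graph of a function that extends holomorphically to all small $\xi\in Q$, with linear part $\xi$. So $S_\xi$ is the normal graph over $S_0$ of $\xi+O(|\xi|^2)$. Along a path in $\mathscr{D}$ its normal velocity is $\dot\xi+O(|\xi||\dot\xi|)$.

Second, for $v\in\mathfrak{h}_0$ the flow $e^{tv}$ acts on $Q$ by the exponential of a Hermitian operator $\xi\mapsto v\cdot\xi$, so $|e^{tv}\xi|^2$ is convex in $t$. By the polar decomposition it follows that $S_{g\xi}=gS_\xi$ whenever $\xi\in\mathscr{D}$, $g\in H_0^c$ and $g\xi$ is in the ball.

Let $W\subset Q$ be the orthogonal complement of the complex span of the $V_h^N$, $h\in\mathfrak{h}$. By the implicit function theorem, every submanifold in $\mathscr{S}^T$ close to $S_0$ can be moved by $H^c$ to some $S_\zeta$ with $\zeta\in\mathscr{D}\cap W$ small. For $v\in\mathfrak{h}_0$ put $\chi_\epsilon(v)=\Fut_\epsilon(S_0,v)$. This is linear, invariant under the adjoint action of $H_0$, and zero on $\mathfrak{t}$.

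\begin{prop}\label{prop:king}
There are $r_1,\epsilon_0>0$ with the following property. Let $\zeta\in\mathscr{D}\cap W$ with $|\zeta|<r_1$, let $\epsilon<\epsilon_0$, and suppose that
\begin{equation}\label{eq:king}
\chi_\epsilon(v)>0\ \text{ for all }v\in\mathfrak{h}_0\setminus\mathfrak{t}\text{ such that }\sup_{t\geq0}|e^{tv}\zeta|<\infty.
\end{equation}
Then $\Bl_{S_\zeta}M$ has an extremal metric in $\alpha_\epsilon$.
\end{prop}
\begin{proof}
We take $S=S_\zeta$ and minimize $F(e^yg)$ over
\[ \mathcal{R}=\{(y,g)\in\mathfrak{m}\times H_0^c\,:\,|y|\leq\beta r,\ |g\zeta|\leq r\}. \]
Here $\beta$ and then $r$ will be chosen small, depending only on $S_0$. Below $\xi$ denotes a point of $\mathscr{D}\cap W$ with $|\xi|\leq r$, and $y\in\mathfrak{m}$ satisfies $|y|\leq\beta r$.

\smallskip
\emph{Step 1: the boundary of $\mathcal{R}$.}
Since $\xi\in W$, the first variation of $\langle\nu,y\rangle$ at $S_0$ in the direction $\xi$ is zero. So $|\langle\nu(S_\xi),y\rangle|\leq Cr^2|y|$. Also $\Vert V_y^N\Vert^2\geq c|y|^2$ on all submanifolds near $S_0$. Integrating \eqref{eq:var} along $e^{sy}S_\xi$ gives, for $r\ll\beta$,
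\begin{equation}\label{eq:b1}
\langle\nu(e^yS_\xi),y\rangle\geq c|y|^2-Cr^2|y|\geq\tfrac12c\beta^2r^2\quad\text{if }|y|=\beta r.
\end{equation}

Next suppose that $|\xi|=r$ and that $\xi$ lies in the null cone of $H_0^c$. By the Hilbert-Mumford criterion there is a unit vector $v\in\mathfrak{h}_0$ such that $\xi=\sum\xi_j$ is a sum of eigenvectors of $v$ with distinct negative eigenvalues $a_j$. We can conjugate $v$ into a fixed Cartan subalgebra, where only finitely many sets of weights occur. So we can arrange that $a_j\leq-c_0$ for a uniform $c_0>0$. The path $\xi_t=e^{tv}\xi$ tends to zero, and \eqref{eq:var} gives
\[ \langle\nu(S_\xi),v\rangle=-\int_0^\infty\Vert V_v^N\Vert^2_{S_{\xi_t}}dt\leq-\frac12\int_0^\infty|\dot\xi_t|^2dt=-\frac14\sum|a_j||\xi_j|^2\leq-\frac{c_0r^2}{4}. \]
Write $\mathrm{Ad}_{e^y}V_v=V_{v'}+JV_{v''}$. As $[V_y,V_v]$ is a Killing field, $|v'-v|\leq C|y|^2$. As $V_v$ is tangent to $S_0$, we have $|V_v^N|\leq Cr$ on $e^{sy}S_\xi$ for $0\leq s\leq1$. Applying \eqref{eq:var} again, we get
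\[ \langle\nu(e^yS_\xi),v'\rangle\leq-\tfrac14c_0r^2+C\beta r^2. \]
We fix $\beta$ small, and then $r$. The vector $v$ then satisfies
\begin{equation}\label{eq:b2}
\langle v\cdot\xi,\xi\rangle<0,\qquad\langle\nu(e^yS_\xi),v'\rangle<-\tfrac18c_0r^2\ \text{ for all }|y|\leq\beta r.
\end{equation}
These are open conditions on $\xi$. If $\zeta_j\to0$, then any limit of points in the orbits $H_0^c\zeta_j$ lies in the null cone, since invariant polynomials take the same value there as at $0$. Hence there is $r_1\in(0,r)$ such that, if $|\zeta|<r_1$, each $\xi\in H_0^c\zeta$ with $|\xi|=r$ has a unit vector $v$ satisfying \eqref{eq:b2}.

Using \eqref{eq:P}, choose $\epsilon_0$ so small that the signs in \eqref{eq:b1} and \eqref{eq:b2} persist when $\nu$ is replaced by $P$. We now apply Lemma~\ref{lem:F}(c). At a point of $\mathcal{R}$ with $|y|=\beta r$, shrinking $y$ decreases $F(e^yg)$. At a point with $|g\zeta|=r$, replacing $g$ by $e^{tv}g$ for small $t>0$ decreases both $F(e^yg)$ and $|g\zeta|$. So no minimum lies on the boundary.

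\smallskip
\emph{Step 2: the minimum is attained.}
Here $\epsilon$ is fixed. By the invariance of $F$ we may restrict to $g=e^{Rv}$, where $R\geq0$ and $v\in\mathfrak{h}_0$ is a unit vector orthogonal to $\mathfrak{t}$. Since $P$ is bounded, so is $F(e^yg)-F(g)$. It is therefore enough to show that $F(e^{R_jv_j})\to\infty$ whenever $R_j\to\infty$, $v_j\to v$ and $|e^{R_jv_j}\zeta|\leq r$.

By convexity $|e^{tv_j}\zeta|\leq r$ for $0\leq t\leq R_j$. So $|e^{tv}\zeta|\leq r$ for all $t\geq0$, and $\chi_\epsilon(v)>0$ by \eqref{eq:king}. The continuous function $(\xi,u)\mapsto P_{S_\xi}(u)-\chi_\epsilon(u)$ vanishes where $u\cdot\xi=0$, by Lemmas~\ref{lem:futaki} and~\ref{lem:F}(a). By compactness, for each $\kappa>0$ there is $C_\kappa$ such that
\[ |P_{S_\xi}(u)-\chi_\epsilon(u)|\leq\kappa+C_\kappa|u\cdot\xi| \]
for all unit vectors $u\in\mathfrak{h}_0$ and all $|\xi|\leq r$. Each eigencomponent of $e^{tv_j}\zeta$ moves monotonically along a ray, so
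\[ \int_0^{R_j}|v_j\cdot e^{tv_j}\zeta|\,dt\leq r\dim W. \]
Integrating the derivative of $F$, we find
\[ F(e^{R_jv_j})\geq F(1)+R_j(\chi_\epsilon(v_j)-\kappa)-C_\kappa r\dim W. \]
With $\kappa=\chi_\epsilon(v)/2$ this tends to infinity.

\smallskip
\emph{Step 3: the minimum is extremal.}
Let $(y,g)$ be a minimum and put $Z=e^ygS$. By Step 1 we can vary $y$ and $g$ freely. The corresponding vectors $h$ in Lemma~\ref{lem:F}(c) span $\mathfrak{m}\oplus\mathfrak{h}_0=\mathfrak{h}$ when $y=0$, and hence also for small $y$. So $P_Z$ vanishes on $\mathfrak{h}$, and $\Omega_Z$ is an extremal metric on $\Bl_ZM\cong\Bl_SM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $T$ be a maximal torus in the stabilizer of $S$ in $G$. The Hamiltonian fields of $\mathbf{s}$ and $\mu_{\mathscr{S}}(S)$ belong to the Lie algebra of this stabilizer by assumption. They are central in it by equivariance, so they lie in $\mathfrak{t}$. With $S_0=S$ we have $\nu(S_0)=0$ and $\mathfrak{h}_0=\mathfrak{t}$. Condition \eqref{eq:king} is then empty, and Proposition~\ref{prop:king} applies with $\zeta=0$.
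\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All three conditions are unchanged when $S$ is moved by $H^c$. For a suitable $\mathcal{U}$ we can therefore assume that $S=S_\zeta$, with $\zeta\in\mathscr{D}\cap W$ and $|\zeta|<r_1$. That (1) implies (2) is the result of \cite{AJL} recalled above.

Assume (2), and let $\lambda$ be as in (3). The induced test configuration is $T$-equivariant, with smooth central fiber $\Bl_{S_\lambda}M$, and its class is K\"ahler on every fiber. It is not a product, since $T$ and $\lambda$ generate a torus of dimension $\dim T+1$ acting on the central fiber. Its invariant is therefore positive, which is (3).

Assume (3). Suppose that $v\in\mathfrak{h}_0\setminus\mathfrak{t}$ generates a circle, and that $e^{tv}\zeta$ is bounded for $t\geq0$. Then $e^{tv}\zeta$ converges to a point $\xi\in\mathscr{D}$ fixed by $v$, with $|\xi|\leq|\zeta|$. By Lemma~\ref{lem:futaki}, $\chi_\epsilon(v)=\Fut_\epsilon(S_\xi,v)>0$. In any Cartan subalgebra of $\mathfrak{h}_0$, the vectors $v$ for which $e^{tv}\zeta$ is bounded form a rational polyhedral cone. This cone is generated by integral vectors, and $\chi_\epsilon$ is linear and zero on $\mathfrak{t}$. So \eqref{eq:king} holds, and Proposition~\ref{prop:king} gives (1).

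Up to conjugation by $H_0$, only finitely many such cones occur as $\zeta$ varies. So \eqref{eq:king} depends on $\epsilon$ only through the signs of $\chi_\epsilon$ at a fixed finite set of vectors. By Lemma~\ref{lem:futaki} these signs are constant on $(0,\epsilon_0)$, after shrinking $\epsilon_0$.
\end{proof}

\section{The linearized problem}\label{sec:linear}
Let $L_\Omega u=-\Delta^2u-R^{j\bar l}u_{j\bar l}$ be the linearization of the scalar curvature at $\Omega$. We have $L_\Omega=-\Lich$ if $\Omega$ is scalar flat, and $L_\omega-V_{\mathbf{s}}=-\Lich$ on $T$-invariant functions on $M$, see \cite[Section 4.1]{Book}. The operator to be inverted is
\[ \widetilde{L}(u,f)=L_{\omega_\epsilon}u-V_{\mathbf{s}}u-f\,\frac{\omega^n}{\omega_\epsilon^n},\qquad f\in\hb. \]

\subsection{Weighted spaces}
We use the weight
\[ \delta=\tfrac92-2k, \]
so $\delta=\frac12$ when $k=2$. Let $\dot C^{4,1/2}_\delta$ be the space of $T$-invariant $C^{4,1/2}$ functions on $\Bl_ZM$ that are orthogonal to $\hb$ with respect to $\omega^n$. Let $C^{0,1/2}_{\delta-4}$ be the space of all $T$-invariant $C^{0,1/2}$ functions. Their norms are
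\[ \Vert u\Vert=\sup_x\tau(x)^{-\delta}\Vert u-u(x)\Vert_{C^{4,1/2}(B_x)},\qquad\Vert v\Vert_{\delta-4}=\sup_x\tau(x)^{4-\delta}\Vert v\Vert_{C^{0,1/2}(B_x)}, \]
where $B_x$ carries the metric $\tau(x)^{-2}\omega_\epsilon$. The first norm controls only the derivatives of $u$. Integrating $du$ along geodesics normal to $Z$, and using that $u$ has mean zero, gives
\begin{equation}\label{eq:sup}
|u|\leq C\Vert u\Vert(1+\tau^\delta),\qquad\Vert u\Vert_{L^1(M)}\leq C\Vert u\Vert.
\end{equation}

\subsection{A uniform bound for the inverse}
\begin{prop}\label{prop:inverse}
For small $\epsilon$ the operator $\widetilde{L}:\dot C^{4,1/2}_\delta\times\hb\to C^{0,1/2}_{\delta-4}$ is invertible. Its inverse is bounded independently of $\epsilon$ and of $Z\in\mathcal{K}$.
\end{prop}

As in \cite{SS} and \cite[Theorem 8.14]{Book}, the proof is by rescaling, and rests on vanishing results for the limit spaces. On $Y_\sigma$ we put $d=|z|$ and $\tau=(\sigma^2+|z|^2)^{1/2}$. If $\Lich u=0$ and $|du|\leq C\tau^{\delta-1}$ there, then interior estimates for $u-u(x)$ give $|\nabla^lu|\leq C_l\tau^{\delta-l}$ for all $l\geq1$. We use this without further comment.

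\begin{lem}\label{lem:remove}
Let $u$ be smooth on $M\setminus Z$ or on $Y_0$, with $|\nabla^lu|\leq Cd^{\delta-l}$ for $l=1,2$. If $\Lich u$ extends smoothly across $\{d=0\}$, then so does $u$.
\end{lem}
\begin{proof}
Locally $|u|\leq C(1+d^\delta)$. Let $\gamma_r=\gamma_1(d/r)$ be a cutoff function vanishing for $d<r$ and equal to $1$ for $d>2r$. For a test function $\varphi$,
\[ \int\gamma_r\varphi\,\Lich u=\int\langle\mathcal{D}u,\mathcal{D}(\gamma_r\varphi)\rangle. \]
The terms containing derivatives of $\gamma_r$ are of order $r^{2k}r^{\delta-2}r^{-2}=r^{1/2}$. Moving the remaining derivatives off $u$ gives errors of order $r^{2k-2}(1+r^\delta)$. So the equation holds in the sense of distributions across $\{d=0\}$, and elliptic regularity applies.
\end{proof}

\begin{lem}\label{lem:ALE}
If $\Lich u=0$ on the Burns-Simanca space $\Bl_0\C^k$, and $|du|\leq C\tau^{\delta-1}$, then $u$ is constant.
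\end{lem}
\begin{proof}
Write $r=|z|$. If $k>2$ then $\delta<0$, and after subtracting a constant we have $u=O(r^\delta)$. We integrate $u\,\Lich u$ by parts over $\{r<R\}$. The boundary terms are of order $R^{2k-1}R^{2\delta-3}=R^{5-2k}$, so $\mathcal{D}u=0$. The holomorphic vector field $\nabla^{1,0}u$ decays at infinity, and so vanishes by the theorems of Hartogs and Liouville.

If $k=2$ we first improve the decay. Let $\tilde u$ be a smooth function on $\C^2$ equal to $u$ for large $r$, and let $\Delta_0$ be the flat Laplacian. The metric is Euclidean up to $O(r^{-2})$, so $b=\Delta_0^2\tilde u=O(r^{-11/2})$. The integral of $b$ is the limit of the fluxes of $\Delta_0^2\tilde u$ through the spheres $r=R$. These differ by $O(R^{-3/2})$ from the fluxes of the divergence $\Lich u$, which are zero. Hence $\int b=0$.

The fundamental solution of $\Delta_0^2$ is $c\log r$. We have $d\tilde u=c\,(d\log r)*b$, because the difference is biharmonic and decays. Since $\int b=0$ and $\int r|b|<\infty$, this gives $du=O(r^{-2})$. So $u=O(r^{-1})$ up to a constant, and the previous argument applies.
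\end{proof}

\begin{lem}\label{lem:liouville}
Let $\sigma\geq0$. If $\Lich u=0$ on $Y_\sigma$ and $|du|\leq C\tau^{\delta-1}$, then $u$ is constant.
\end{lem}
\begin{proof}
If $\sigma=0$, then $u$ is biharmonic on $\C^n$ by Lemma~\ref{lem:remove}. The average of $|du|$ over a ball of radius $R$ with fixed center is $O(R^{\delta-1})$, and $\delta<1$. Interior estimates for the biharmonic function $du$ show that it vanishes.

For $\sigma>0$ we use the Fourier transform in $w$, following \cite{SS}. Let $v$ be a third derivative of $u$ in the $w$-variables. Since $\delta-3<-k$, it is a bounded function of $w$ with values in the Sobolev space $H^4(\Bl_0\C^k)$. Its Fourier transform $\hat v(\xi)$ is annihilated by
\[ \mathcal{D}_z^*\mathcal{D}_z-2|\xi|^2\Delta_z+|\xi|^4, \]
with a suitable scaling of $\xi$. This elliptic operator is self-adjoint with domain $H^4$, and is bounded below by $|\xi|^4$. For $\xi\neq0$ it therefore has an inverse $L^2\to H^4$, depending smoothly on $\xi$. So $\hat v$ is supported at $\xi=0$, and $u$ is a polynomial in $w$.

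As $du$ is bounded, $u=u_0(z)+\sum u_j(z)x_j$, where the $x_j$ are real coordinates on $\C^{n-k}$. Each coefficient satisfies the hypotheses of Lemma~\ref{lem:ALE}, and so is constant. The $u_j$ with $j\geq1$ decay, so they vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
The operator $\widetilde{L}$ has index zero, so it suffices to prove that $\Vert u\Vert+|f|\leq C\Vert\widetilde{L}(u,f)\Vert_{\delta-4}$. The operator $L_{\omega_\epsilon}-V_{\mathbf{s}}$ kills constants. By Proposition~\ref{prop:approx}, the Schauder estimates for $u-u(x)$ give
\[ \Vert u\Vert\leq C\big(\sup\tau^{1-\delta}|du|+|f|+\Vert\widetilde{L}(u,f)\Vert_{\delta-4}\big). \]
If the required estimate fails, there are thus $\epsilon_j\to0$, $Z_j\to Z$ and $(u_j,f_j)$ with $\Vert u_j\Vert\leq C$ and
\[ \sup\tau^{1-\delta}|du_j|+|f_j|=1,\qquad\Vert\widetilde{L}(u_j,f_j)\Vert_{\delta-4}\to0. \]
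We pass to subsequences as needed. Then $f_j\to f$, and $u_j\to u$ locally in $C^4$ on $M\setminus Z$, where $\Lich u=-f$. By Lemma~\ref{lem:remove}, $u$ is smooth on $M$, and by \eqref{eq:sup} it is orthogonal to $\hb$. Pairing the equation with $f$ gives $f=0$. So $u\in\hb$, and hence $u=0$.

It follows that there are points $x_j$ with $\tau_j=\tau(x_j)\to0$ and $\tau_j^{1-\delta}|du_j|(x_j)\to1$. We may assume that $\epsilon_j/\tau_j\to\sigma\in[0,1]$. Rescale the metrics by $\tau_j^{-2}$. The functions $\tau_j^{-\delta}(u_j-u_j(x_j))$ converge locally in $C^4$ to a non-constant function $u$ on $Y_\sigma$ with $|du|\leq\tau^{\delta-1}$. The terms involving $V_{\mathbf{s}}$ and $f_j$ disappear in the limit, so $\Lich u=0$. This contradicts Lemma~\ref{lem:liouville}.
\end{proof}

\section{The nonlinear equation}\label{sec:nonlinear}
We now prove Proposition~\ref{prop:gluing}. No improvement of the approximate solution is needed, because the leading term of $f_Z$ can be read off from a limit.

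\subsection{Solving the equation}
Write $\phi=A+u$ with $u\in\dot C^{4,1/2}_\delta$, and put $\Omega=\omega_\epsilon+\ddb u$. The second condition in \eqref{eq:main} then holds, and the first is the vanishing of
\[ \mathcal{N}(u,f)=\scal(\Omega)-\theta-V_\theta(A+u)-f\,\frac{\omega^n}{\Omega^n}. \]
Since $1-2k>\delta-4$, Proposition~\ref{prop:approx} gives
\[ \Vert\mathcal{N}(0,0)\Vert_{\delta-4}\leq C\epsilon^{2k-2}. \]
On $B_x$, the rescaled form $\tau^{-2}\ddb u$ has $C^{2,1/2}$-norm at most $C\tau^{\delta-2}\Vert u\Vert\leq C\epsilon^{\delta-2}\Vert u\Vert$. Consider the ball $\Vert u\Vert+|f|\leq c\,\epsilon^{2-\delta}$ for a small constant $c$. On this ball $\Omega$ is K\"ahler, and the bounded geometry of the $B_x$ gives
\[ \Vert D\mathcal{N}(u,f)-\widetilde{L}\Vert\leq C\big(\epsilon^{\delta-2}(\Vert u\Vert+|f|)+|\theta-\mathbf{s}|\big) \]
in operator norm. So for small $c$ and $\epsilon$ the map
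\[ (u,f)\mapsto(u,f)-\widetilde{L}^{-1}\mathcal{N}(u,f) \]
has Lipschitz constant at most $1/2$ on the ball. It moves the origin by at most $C\epsilon^{2k-2}=C\epsilon^{1/2}\epsilon^{2-\delta}$. It therefore has a unique fixed point in the ball, and this satisfies
\begin{equation}\label{eq:size}
\Vert u\Vert+|f|\leq C\epsilon^{2k-2}.
\end{equation}
Elliptic regularity shows that $u$ is smooth. This defines $\phi_Z$ and $f_Z$, and the $L^1$ bound follows from \eqref{eq:sup}.

We now fix $\epsilon$ and prove part (a). Equivariance follows from uniqueness. If $Z_j\to Z$, then the blowups and their approximate solutions converge smoothly. By \eqref{eq:size}, any subsequence of the solutions has a further subsequence converging in $C^4$ to a solution for $Z$ in the same ball. Uniqueness identifies the limit, and \eqref{eq:sup} gives convergence in $L^1(M)$.

Finally, pull back the equation for $gZ$ by $g$. We get the same equation on the fixed manifold $\Bl_ZM$, with $\omega$ and $\hb$ replaced by $g^*\omega$ and $g^*\hb$. By Lemma~\ref{lem:dist}, applied to the metrics $g^*\omega$, its coefficients depend smoothly on $g$. Since $D\mathcal{N}$ is invertible at the solution, the implicit function theorem gives smooth dependence on $g$.

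\subsection{The leading term of the obstruction}
Let $\epsilon_j\to0$ and $Z_j\to Z$. By \eqref{eq:size} and Proposition~\ref{prop:approx}(c), along a subsequence we have
\[ \epsilon_j^{2-2k}(\theta-\mathbf{s},\,f_{Z_j},\,\phi_{Z_j})\to(\theta',f',\phi'), \]
the last convergence being locally in $C^4$ on $M\setminus Z$. Here $\phi'=\gamma\Psi(q)+u'$, with $|\nabla^2u'|\leq Cd^{\delta-2}$. Dividing \eqref{eq:main} by $\epsilon_j^{2k-2}$ and passing to the limit gives
\[ -\Lich\phi'=\theta'+f'\quad\text{on }M\setminus Z. \]
For $h\in\hb$, and $\gamma_r$ as in Lemma~\ref{lem:remove}, we obtain
\[ \int_M(\theta'+f')\gamma_rh\,\omega^n=-\int_M\langle\mathcal{D}\phi',\mathcal{D}(\gamma_rh)\rangle\,\omega^n. \]
Since $\mathcal{D}h=0$, the right integrand is supported in $r<d<2r$. The contribution of $u'$ is $O(r^{1/2})$. By Lemma~\ref{lem:dist}, up to an error $O(r)$ the rest can be computed in the flat model at each point of $Z$. So as $r\to0$ the right side tends to a positive multiple of
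\[ -\int_Zh\,\omega^{n-k}\cdot\int_{\C^k}\langle\mathcal{D}\Psi(|z|^2),\mathcal{D}\gamma_1\rangle. \]
The second factor is minus the pairing of the distribution $\Delta^2\Psi(|z|^2)$ with the test function $1-\gamma_1$. We have $\Delta\Psi(|z|^2)=|z|^{2-2k}$ for every $k\geq2$, so this distribution is a negative multiple of the delta function. Hence, for a constant $c_{n,k}>0$,
\[ \int_M(\theta'+f')h\,\omega^n=-c_{n,k}\int_Zh\,\omega^{n-k}\quad\text{for all }h\in\hb. \]
For $h\in\tb$, the definition of $\theta$ and \eqref{eq:main} give $\int h_\phi f\,\omega^n=0$. Integrating by parts,
\[ |\langle f,h\rangle|\leq C\Vert\phi\Vert_{L^1}|f||h|\leq C\epsilon^{4k-4}|h|. \]
So $f'$ is orthogonal to $\tb$, while $\theta'\in\tb$. It follows that $f'=-c_{n,k}\,\nu(Z)$. As the sequences were arbitrary and $\mathcal{K}$ is compact, this proves part (b), and completes the proof of Proposition~\ref{prop:gluing}.

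\section{Two semistable examples}\label{sec:examples}
In both examples $M$ is a threefold with a constant scalar curvature metric in $2\pi c_1(L)$, and $S$ is a curve. Put $e=\epsilon^2$. Consider a normal test configuration $(\mathcal{X},\mathcal{L}_e)$ for $(\Bl_SM,L-eE)$, compactified over $\PP^1$. Up to a positive factor its Donaldson-Futaki invariant is
\begin{equation}\label{eq:DF}
K_{\mathcal{X}/\PP^1}\cdot\mathcal{L}_e^3+\tfrac14\bar s_e\,\mathcal{L}_e^4,
\end{equation}
where the average scalar curvature $\bar s_e$ stays bounded as $e\to0$. This number can be computed on any higher normal model. The invariant of a non-normal test configuration is at least that of its normalization. See \cite{BHJ} for these facts.

A one-parameter subgroup gives a product test configuration $(\mathcal{M},\mathcal{L})$ for $M$. We normalize $\mathcal{L}$ so that $\mathcal{L}^4=0$. Then $K_{\mathcal{M}/\PP^1}\cdot\mathcal{L}^3=0$, as the Futaki invariant of $M$ vanishes. Blow up a smooth surface $\mathcal{S}\subset\mathcal{M}$, with exceptional divisor $\mathcal{E}$, and let $\mathcal{L}_e=\mathcal{L}-e\mathcal{E}$. The classes $\mathcal{E}$, $\mathcal{E}^2$, $\mathcal{E}^3$ push forward to $0$, $-\mathcal{S}$, $-c_1(N_{\mathcal{S}})$. By adjunction,
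\begin{equation}\label{eq:blow}
\begin{aligned}
K_{\mathcal{X}/\PP^1}\cdot\mathcal{L}_e^3&=3e\,\mathcal{L}^2\cdot\mathcal{S}-3e^2\,\mathcal{L}\cdot K_{\mathcal{S}/\PP^1}+O(e^3),\\
\mathcal{L}_e^4&=-6e^2\,\mathcal{L}^2\cdot\mathcal{S}+O(e^3).
\end{aligned}
\end{equation}
If $\mathcal{S}$ is smooth only away from the central fiber, we resolve its blowup. The additional exceptional divisors lie over a curve, so \eqref{eq:blow} still holds modulo $O(e^2)$.

\subsection{A smooth limit}
Let $C$ be an elliptic curve and $M=\PP^1\times C\times C$, with $L$ of degree one on each factor. Let $C_1\subset C\times C$ be a smooth curve of bidegree $(2,2)$. Let $C_2$ and $C_3$ each consist of two fibers of the first projection, all four being distinct. The degrees of $C_1,C_2,C_3$ are $4,2,2$. Put
\[ S=(\{\infty\}\times C_1)\cup(\{0\}\times C_2)\cup(\{1\}\times C_3). \]
Here $G^c=PGL(2,\C)$, and $S$ has trivial stabilizer. No translate of $S$ is balanced, because a relation $4p_1+2p_2+2p_3=0$ between points of the unit sphere forces $p_2=p_3$. So Theorem~\ref{thm:exist} does not apply. However, moving $1$ to $0$ degenerates $S$ to a smooth $S_0$ with $\mu_{\mathscr{S}}(S_0)=0$, and Theorem~\ref{thm:main} applies with $T$ trivial.

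Since $C_1$ meets $C_2$ and $C_3$, a non-trivial one-parameter subgroup gives a smooth limit only if its repelling point is $\infty$. It suffices to consider a primitive one. The surface $\mathcal{S}$ is then the union of the $C_i\times\PP^1$, and the degree of $\mathcal{L}$ along $\PP^1$ is $-\frac12,\frac12,\frac12$ respectively. So $\mathcal{L}^2\cdot\mathcal{S}=0$, and
\[ \mathcal{L}\cdot K_{\mathcal{S}/\PP^1}=-\tfrac12\deg K_{C_1}=-4. \]
Thus \eqref{eq:DF} equals $12e^2+O(e^3)$, which is positive. We conclude that $\Bl_SM$ has a constant scalar curvature metric in $\alpha_\epsilon$ for small $\epsilon$.

\subsection{A singular limit}
\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\Gamma\subset U(2)$ be the finite group generated by $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(e^{2\pi\sqrt{-1}/3}x,y)$. It acts irreducibly on $\C^2$. Let $\Sigma$ be a curve of genus two. Its fundamental group surjects onto the free group on two generators, so there is a connected unramified $\Gamma$-cover $\widetilde{\Sigma}$. Put
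\[ M=(\widetilde{\Sigma}\times\PP^2)/\Gamma=\PP(\mathcal{O}\oplus\mathbf{V}), \]
where $\mathbf{V}$ is the associated flat bundle of rank two, and $\C^2\subset\PP^2$ is the affine part. Let $\ell$ be the class of the divisor at infinity $D=\PP(\mathbf{V})$, let $\Phi$ be the class of a fiber over $\Sigma$, and put $L=\ell+3\Phi$. This class contains a locally product metric of constant scalar curvature. Since $\mathbf{V}$ is unitary and irreducible, $\mathrm{Aut}_0(M)=\C^*$, acting by $\lambda(t)(x,y)=(tx,ty)$.

We take $S=S'\cup S''$. The first component is
\[ S'=(\widetilde{\Sigma}\times\{x^3=y^3=1\})/\Gamma. \]
It is an unramified cover of $\Sigma$ of degree $9$, disjoint from $D$, with $L\cdot S'=27$. The second is a smooth curve $S''\subset D$ in the class $6\ell+36\Phi$. This exists by Bertini's theorem, since a semistable bundle of slope $36$ on $\Sigma$ is globally generated. On $D$ we have $\ell^2=0$, $\ell\cdot\Phi=1$ and $K_D\equiv-2\ell+2\Phi$. Hence
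\[ L\cdot S''=54,\qquad\deg K_{S''}=(6\ell+36\Phi)\cdot(4\ell+38\Phi)=372. \]
Blowing up commutes with flat base change, so for (1) we only need to consider $\lambda$ and $\lambda^{-1}$. For $\lambda^{\pm1}$ we have
\[ \mathcal{M}=(\widetilde{\Sigma}\times\mathcal{P})/\Gamma,\qquad\mathcal{P}=\PP(\mathcal{O}\oplus\mathcal{O}(\pm1)^{\oplus2})\to\PP^1. \]
Let $\mathcal{B}\subset\mathcal{P}$ be the divisor at infinity, and $\Xi$ the class of a fiber over $\PP^1$. The class $\Lambda=\mathcal{B}\pm\frac23\Xi$ satisfies
\[ \Lambda^3=0,\qquad K_{\mathcal{P}/\PP^1}=-3\Lambda,\qquad\Lambda|_{\mathcal{B}}=\ell\mp\tfrac13\Xi. \]
So $\mathcal{L}=\Lambda+3\Phi$. Write $\mathcal{S}=\mathcal{S}'\cup\mathcal{S}''$ for the closure of the family of translates of $S$. The surface $\mathcal{S}'$ comes from nine sections of $\mathcal{P}$, and $\mathcal{S}''=S''\times\PP^1$.

For $\lambda^{-1}$, each of the nine sections meets $\mathcal{B}$ once, so $\Lambda$ has degree $\frac13$ on it. Then $\mathcal{L}^2\cdot\mathcal{S}=\frac23(27+54)>0$, and the invariant is positive by \eqref{eq:blow}.

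For $\lambda$, the sections miss $\mathcal{B}$, and $\Lambda$ has degree $\frac23$ on them. Near the central fiber they are cut out by the ideal $(x^3-t^3,\,y^3-t^3)$. Let $\mathcal{X}$ be obtained from $\mathcal{M}$ by blowing up the curve $\{x=y=t=0\}$, with exceptional divisor $\mathcal{F}$, and then the proper transforms of $\mathcal{S}'$ and $\mathcal{S}''$, with exceptional divisors $\mathcal{E}'$ and $\mathcal{E}''$. The two cubics meet transversally in the exceptional plane. So $\mathcal{X}$ is smooth, and the ideal of $\mathcal{S}$ pulls back to $\mathcal{O}(-3\mathcal{F}-\mathcal{E}'-\mathcal{E}'')$. Put
\[ \mathcal{L}_e=\mathcal{L}-e(c\,\mathcal{F}+\mathcal{E}'+\mathcal{E}''). \]
For $c=3$ this is pulled back from the test configuration induced by $\lambda$. For $c=4$ it is pulled back from the blowup of the product of the ideal of $\mathcal{S}$ with $(x,y,t)$. For small $e$, both are test configurations for $(\Bl_SM,L-eE)$.

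The centers $\mathcal{S}'$ and $\mathcal{S}''$ are disjoint, so we can compute their contributions separately. For $\mathcal{S}'$ we work on the corresponding blowup of $\mathcal{P}$. After the first blowup the nine sections have trivial normal bundle. The only non-zero triple products of $\Lambda,\mathcal{F},\mathcal{E}'$ are therefore
\[ \Lambda\mathcal{E}'^2=-6,\qquad\mathcal{F}^3=1,\qquad\mathcal{F}\mathcal{E}'^2=-9. \]
With $\Lambda_e=\Lambda-e(c\mathcal{F}+\mathcal{E}')$ and $K=-3\Lambda+2\mathcal{F}+\mathcal{E}'$, we find
\[ \Lambda_e^3=-18e^2+O(e^3),\qquad K\cdot\Lambda_e^2=12e+(2c^2-18c)e^2. \]
So the contributions of $\mathcal{S}'$ to $K_{\mathcal{X}/\PP^1}\cdot\mathcal{L}_e^3$ and $\mathcal{L}_e^4$ are
\[ \begin{aligned}
(K+2\Phi)(\Lambda_e+3\Phi)^3&=9K\Lambda_e^2+2\Lambda_e^3=108e+(18c^2-162c-36)e^2+O(e^3),\\
(\Lambda_e+3\Phi)^4&=12\Lambda_e^3=-216e^2+O(e^3).
\end{aligned} \]
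For $\mathcal{S}''$ we have $\mathcal{L}^2\cdot\mathcal{S}''=-36$ and $\mathcal{L}\cdot K_{\mathcal{S}''/\PP^1}=-124$. By \eqref{eq:blow} its contributions are $-108e+372e^2$ and $216e^2$, modulo $O(e^3)$. In total, \eqref{eq:DF} equals
\[ (18c^2-162c+336)e^2+O(e^3). \]
The leading coefficient is $12$ for $c=3$, and $-24$ for $c=4$. The first value completes the proof of (1).

The second value shows that $(\Bl_SM,L-eE)$ is K-unstable for small rational $e$. By Donaldson~\cite{Don} it then has no constant scalar curvature metric. The blowup has no non-zero holomorphic vector field, since $\lambda$ does not preserve $S'$. So any extremal metric on it has constant scalar curvature, and by LeBrun-Simanca~\cite{LS} the classes containing one form an open set. This gives (2) for irrational $e$ as well.
\end{proof}

\end{document}
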